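# Enumerating the vertices of totally unimodular polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elbassioni and Makino showed that the vertices of $\{x\ge0: Ax\ge\mathbf 1\}$ can be enumerated in incremental polynomial time when $A$ is a totally unimodular 0/1 matrix. We improve this to polynomial delay. We also extend incremental polynomial enumeration to every polyhedron with a totally unimodular constraint matrix, with arbitrary signs and an arbitrary right-hand side.

## 1. Previous and new results

We write TU for totally unimodular, and poly for a fixed polynomial in the input length. An enumeration has *polynomial delay* if it takes time poly before the first output, between outputs, and after the last. It has *incremental time* $f(k)$ if, for every $k\ge1$, within time $f(k)$ it has either listed $k$ solutions or listed all solutions and halted. Outputs are never repeated.

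**Covering polyhedra.** For a 0/1 TU matrix $A$, the vertices of $P(A,\mathbf 1)=\{x\ge0:Ax\ge\mathbf1\}$ are the minimal transversals of the rows of $A$. Elbassioni and Makino [6] enumerate them in incremental polynomial time. The same guarantee holds for the larger classes of hypergraphs of bounded conformality [8] and bounded VC-dimension [10].

None of these results gives polynomial delay. Under SETH, polynomial delay is impossible for those larger classes, already for edges of size at most four [11]. Under ETH, general hypergraphs have no output-polynomial algorithm [9].

**Other polyhedra.** Provan [12] enumerates the vertices of network and dual network polyhedra in time quadratic in their number. Output-polynomial algorithms are also known for bounded 0/1-polytopes [3] and for polytopes of bounded branch-width [15]. I know of no earlier output-polynomial algorithm for general TU polyhedra, even bounded ones.

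**Theorem 1.** *For every 0/1 TU matrix $A$, the vertices of $P(A,\mathbf1)$ can be enumerated with polynomial delay.*

**Theorem 2.** *Let $A$ be any TU matrix, $b$ any rational vector, and $P=\{x:Ax\le b\}$.*

1. *The vertices of $P$ can be enumerated in incremental time $k^2\,\mathrm{poly}$.*
2. *They can also be enumerated in incremental time $k^4\,\mathrm{poly}$ and polynomial space.*
3. *If $P$ has a vertex, its extreme directions can be enumerated with polynomial delay and polynomial space.*

The vertex bounds do not depend on the number of extreme directions. The TU hypothesis cannot be dropped for even one row: vertex enumeration is NP-hard for nonnegative circulations with one additional equation [7].

Theorem 2 rests on the following result, which lists the directed circuits through a given element of a regular oriented matroid.

**Theorem 3.** *If $[M\mid t]$ is TU and $t\ne0$, the vertices of $\{x\ge0:Mx=t\}$ can be enumerated with polynomial delay and polynomial space.*

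The algorithm of Theorem 1 stores its outputs. Polynomial delay for arbitrary $b$, and the case of general ideal matrices, are not settled here.

## 2. A decomposition tree

Write $\langle X\rangle$ for linear span. A finite family of rational vectors is *unimodular* if every minimal dependence among its members can be scaled to have coefficients $\pm1$. Equivalently, its coordinates in a basis chosen from the family form a TU matrix. The property survives deleting, duplicating and negating members, and taking the quotient by the span of some members.

A *system* is a unimodular set $U$ with $0\in U=-U$. Its matroid $M(U)$ has one element for each nonzero pair $\pm u$. This matroid is simple and regular.

We use three classical results. All objects in them can be found in polynomial time [16, 18].

- **(S)** (Seymour [17].) A regular matroid $M$ that is not graphic, cographic or the rank-5 matroid $R_{10}$ is a 1-, 2- or 3-sum of regular matroids $M_1,M_2$. Here $\Delta=E(M_1)\cap E(M_2)$ is empty, a non-loop element, or a triangle of both, and $|E(M_i)\setminus\Delta|>|\Delta|$. The cycles of $M$ are the symmetric differences of cycles of $M_1$ and $M_2$ that agree on $\Delta$. Also $r(M)=r(M_1)+r(M_2)-r(\Delta)$.
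- **(C)** (Camion; see [18].) Two unimodular families representing the same matroid differ by signs and a linear isomorphism of their spans.
- **(T)** (Tutte; see [16].) One can decide whether a regular matroid is graphic or cographic, and if so find a connected graph realizing it.

A line contains at most two nonzero vectors of a system. A plane contains at most six, and if there are six they have the form $\pm\alpha,\pm\beta,\pm(\alpha+\beta)$. A *port* is a subspace of dimension 0, 1 or 2 containing respectively 0, 2 or 6 nonzero vectors of the system. These vectors are its *roots*. In a two-dimensional port, each root is the sum of exactly one pair of roots.

**Lemma 4.** *If $\Pi$ is a port of $U$ and $X\subseteq U$, then $\langle X\rangle\cap\Pi$ is spanned by roots.*

*Proof.* The only nontrivial case is that $\Pi$ is a plane and the intersection is a line. Modulo $\langle X\rangle$, the roots $\alpha,\beta,\alpha+\beta$ then lie on a line, and hence in a set $\{0,\pm w\}$. One of the three must become zero. ∎

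**Lemma 5.** *Let $U_1,U_2$ be systems such that $\Pi=\langle U_1\rangle\cap\langle U_2\rangle$ is a port of both, with the same roots. Then $U_1\cup U_2$ is a system. If a minimal dependence with coefficients $\pm1$ is divided into two nonempty parts, one in each $U_i$, then each part sums to a root.*

*Proof.* Consider a minimal dependence with nonempty parts $X_i$ in $U_i$. Each $X_i$ is independent. The space $\langle X_1\rangle\cap\langle X_2\rangle$ is the line spanned by the contribution $w$ of $X_1$ to the dependence. As $\dim\Pi\le2$, this line equals one of the spaces $\langle X_i\rangle\cap\Pi$. By Lemma 4 we can scale the dependence so that $w$ is a root. Unimodularity of $U_1$ and $U_2$ now makes all coefficients $\pm1$. ∎

The next proposition is a vector version of the decomposition trees of Dinitz–Kortsarz [5] and Aprile–Fiorini [1].

**Proposition 6.** *Given a system, one can compute in polynomial time a system $U$ containing it, a tree, and subspaces $W_\nu$ indexed by the nodes, with the following properties.*

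- **(D1)** *The sets $U_\nu=U\cap W_\nu$ cover $U$, and $U_\nu$ spans $W_\nu$.*
- **(D2)** *For each tree edge $\mu\nu$, the sums of the spaces on its two sides intersect in $\Pi_{\mu\nu}=W_\mu\cap W_\nu$, and this is a port.*
- **(D3)** *If $\dim W_\nu>5$, the two-dimensional ports on the edges at $\nu$ are distinct, and $M(U_\nu)$ is graphic or cographic. In the cographic case it is realized by a connected graph in which every 3-edge bond consists of the edges at a vertex of degree 3.*

We will often use a consequence of (D2). For a neighbour $\mu$ of $\nu$, let $B_\mu$ be the sum of the spaces on the $\mu$-side of $\mu\nu$. Then
$$w_\mu\in B_\mu\ \text{ and }\ \sum_\mu w_\mu\in W_\nu\quad\Longrightarrow\quad w_\mu\in\Pi_{\mu\nu}\ \text{ for all }\mu. \tag{1}$$

*Proof of Proposition 6.* Start with one node. A *split* of $\nu$ is a pair of systems $U',U''$ as in Lemma 5, with $U_\nu\subseteq U'\cup U''$, whose spans $W',W''$ are proper subspaces of $W_\nu$.

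*Performing a split.* By Lemma 5, $U'\cup U''$ is a system. It remains one as we add the sets $U\cap B_\mu$ one at a time. Take the result as the new $U$, and replace $\nu$ by two adjacent nodes with spaces $W'$ and $W''$.

Each old port at $\nu$ lies in one of these spaces. For a plane, this holds because two of its three root lines lie in the same one. Attach the corresponding edge to that node. Then (D1) holds, (D2) persists on old edges, and (1) gives (D2) on the new edge.

*Finding a split.* Let $\dim W_\nu>5$. If $M(U_\nu)$ is neither graphic nor cographic, apply (S). Represent $M_1,M_2$ by unimodular families that agree on $\Delta$ and whose spans meet exactly in $\langle\Delta\rangle$. By Lemma 5 their union is unimodular, and each of its circuits avoiding $\Delta$ is a cycle of $M(U_\nu)$.

Thus the union minus $\Delta$ represents a binary matroid whose cycle space is contained in that of $M(U_\nu)$. Its rank is at most that of $M(U_\nu)$, so the two matroids are equal. By (C) we can identify it, up to signs, with $U_\nu$. Since $M(U_\nu)$ is simple and $|E(M_i)\setminus\Delta|>|\Delta|$, both families have rank greater than $r(\Delta)$. Their spans are therefore proper subspaces, and we have a split.

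Now suppose that $M(U_\nu)$ is cographic. Its graph is 3-edge-connected because the matroid is simple. Consider a 3-edge bond whose sides have cycle ranks $c_1,c_2$. The bond together with side $i$ spans a space of dimension $c_i+2$, and $\dim W_\nu=c_1+c_2+2$. If both $c_i$ are positive, this is a split. Otherwise one side is a tree on $h$ vertices. Then $3\ge3h-2(h-1)$, so $h=1$.

*Termination.* Each split decreases $\sum_\nu\max(0,\dim W_\nu-3)$ and adds at most six vectors. At the end, whenever several edges at a node of dimension greater than 5 have the same two-dimensional port $\Pi$, reattach them to a new neighbour with space $\Pi$. By (1), this preserves (D2). ∎

Once the tree is rooted, $\Pi_\nu$ denotes the port between $\nu$ and its parent.

## 3. Proof of Theorem 1

Regard each row of a 0/1 matrix as a set of columns. Call a set of columns *stable* if it contains no row. Minimal transversals are the complements of maximal stable sets. We may assume that the rows of $A$ are nonempty, and that no row contains another.

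A *repair pair* $(z,R)$ consists of a column $z$ and a set of columns $R\not\ni z$ that meets every row containing $z$. A family of repair pairs is *sufficient* if, for every nonempty stable set $I$, it has a pair with $z\in I$ and $R\cap I=\emptyset$. To construct such a family it is enough to generate candidates, since those that are not repair pairs can be discarded.

The following lemma is a form of proximity search [4].

**Lemma 7.** *Given a sufficient family of polynomial size, the maximal stable sets can be enumerated with polynomial delay.*

*Proof.* For each maximal stable set $J$ and each pair $(z,R)$, the set $(J\setminus R)\cup\{z\}$ is stable. Draw an arc from $J$ to a greedy maximal extension of that set.

Start at any maximal stable set. We claim that every stable set $I$ lies in a reachable one, by induction on $|I|$. For nonempty $I$, take its pair $(z,R)$ and a reachable $J\supseteq I\setminus\{z\}$. Then $(J\setminus R)\cup\{z\}\supseteq I$, which proves the claim.

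So all maximal stable sets are reachable. Run breadth-first search, keep the discovered sets in a trie, and output each set when it leaves the queue. ∎

**Lemma 8.** *Let $A'$ be a 0/1 TU matrix such that the matroid of $[\mathrm{Id}\mid A']$ is graphic, cographic, or of rank at most 5. Then a sufficient family for $A'$ can be computed in polynomial time.*

*Proof.* If the rank is at most 5, there are at most five rows, and the pairs with $|R|\le5$ suffice. In the other cases, fix a nonempty stable set $I$.

*Graphic case.* The rows are the edges of a tree, and the columns are paths in it. Root the tree. Order the columns by nondecreasing depth of their top vertex, with empty paths first. Let $z$ be the last column of $I$. It consists of at most two legs descending from its top vertex. An earlier column that contains an edge of a leg also contains all higher edges of that leg.

For each leg, choose the earlier column outside $I$ that reaches lowest on the leg, if there is one. Let $R$ consist of these columns and all columns later than $z$. Then $R\cap I=\emptyset$. By stability, every edge of $z$ lies in a column outside $I$, and hence in a column of $R$. The pair $(z,R)$ is specified by at most three columns.

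*Cographic case.* The columns are the edges of a tree, and the rows are paths in it. Root the tree. Choose a connected component of $I$ whose top vertex $\rho$ is deepest. This component contains all edges of $I$ below $\rho$. Choose an edge $z$ of it with no edge of $I$ below $z$. Let $R$ consist of:

- the edge from $\rho$ to its parent, if there is one;
- all edges below $z$;
- all edges $g\ne z$ below $\rho$ such that some row has end edges $z$ and $g$.

Edges of the first two kinds are outside $I$. An edge of the third kind is too, since otherwise the whole row would lie in the component.

A row that contains $z$ and avoids the first two kinds lies below $\rho$ and ends in $z$. It is not $\{z\}$, so its other end edge is in $R$. The pair $(z,R)$ is specified by $\rho$ and $z$. ∎

**Lemma 9.** *A sufficient family for $A$ can be computed in polynomial time.*

*Proof.* Apply Proposition 6 to the columns of $[\mathrm{Id}\mid A]$. These are the unit vectors $e_H$ for rows $H$, and the vectors $a_c$ for columns $c$. Root the tree, and give the root node the port $\{0\}$. Assign each row and column to one node whose space contains its vector.

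A row or column is *inner* to $\nu$ if it is assigned to the subtree of $\nu$, and *outer* otherwise. Let $C_\nu$ be the set of inner columns. Define:

- the *traces* of $\nu$, the nonempty sets $H\cap C_\nu$ with $H$ an outer row;
- the *exits* of $\nu$, the nonempty sets $H\setminus C_\nu$ with $H$ an inner row;
- the *classes* of $\nu$, obtained by grouping the columns that lie in some trace according to which traces contain them.

By (D2), the part of an inner column on the outer rows lies in $\Pi_\nu$. So does the part of an outer column on the inner rows. These two kinds of vectors have disjoint supports. Hence, viewing sets as 0/1 vectors,
$$\operatorname{rank}(\text{traces})+\operatorname{rank}(\text{exits})\le2. \tag{2}$$
A 0/1 matrix of rank $r$ has at most $2^r-1$ distinct nonzero rows, and the same holds for columns. If $r=2$ and there are three, one is the sum of the other two. In particular, $\nu$ has at most three traces and exits altogether, and at most three classes.

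**Step 1: choosing a node.** Fix a nonempty stable set $I$. Call $\nu$ *tame* if $I\cap C_\nu$ is a possibly empty union of traces of $\nu$. The root node is not tame. Choose a node $\nu$ that is not tame but whose children are all tame.

Let $F$ be the union of the traces of $\nu$ contained in $I$. Form a set $Z$ by choosing a column outside $I$ from each trace or exit of $\nu$ not contained in $I$. Thus $|Z|\le3$.

Let $N$ consist of the columns that are inner to a child $j$ but lie in no trace of $j$. Partition $C_\nu\setminus N$ into *blocks*: the classes of the children, and the single columns assigned to $\nu$. Tameness of the children shows that $N\cap I=\emptyset$ and that $I\cap C_\nu$ is a union of blocks. The set $F$ is also a union of blocks, and it is a proper subset of $I\cap C_\nu$.

**Step 2: a submatrix.** Call an inner row of $\nu$ *relevant* if it avoids $Z\cup N$, unless it is inner to some child $j$ and contained in $C_j$. We will keep some relevant rows and choose a representative column in each block.

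Keep all relevant rows assigned to $\nu$. A relevant row inner to a child $j$ has an exit of $j$, so there are two cases.

- *The exits of $j$ have rank 2.* By (2), $C_j\subseteq N$, so each relevant row inner to $j$ equals its exit. Since rows are incomparable, there are at most two of them. Keep them.
- *The exits of $j$ have rank 1.* There is one exit $X$ and at most one class $Q$; put $Q=\emptyset$ if there is none. The relevant rows inner to $j$ have the form $X\cup Q'$ with $Q'\subseteq Q$. By incomparability, either there is at most one such row, or all have $Q'\ne\emptyset$. Keep one if any exists. If its $Q'$ is nonempty, choose the representative of $Q$ in $Q'$.

Choose the other representatives arbitrarily, making all choices by a fixed rule. A row outer to a child contains or avoids each class of that child. We therefore have:

- (i) A kept row meets a block if and only if it contains its representative.
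- (ii) Every relevant row meets exactly the same blocks as some kept row.
- (iii) The kept rows inner to any one child have linearly independent exits.

Let $A'$ be the submatrix formed by the kept rows and the representatives outside $F$. It depends only on $(\nu,Z,F)$.

**Step 3: Lemma 8 applies to $A'$.** Let $K$ be the span of the unit vectors of the rows not kept. The columns of $[\mathrm{Id}\mid A']$ are images of vectors $e_H$ and $a_c$ modulo $K$. We claim that each is the image of a vector of $U_\nu$. This is clear for those assigned to $\nu$.

Consider a child $j$. The parts of its outer columns on its inner rows lie in $\Pi_j$. By (iii), they span modulo $K$ the unit vectors of its kept inner rows. Thus $e_H\in\Pi_j+K$ for all rows $H$ inner to $j$. The part of an inner column on the outer rows also lies in $\Pi_j$, so $a_c\in\Pi_j+K$ for all $c\in C_j$.

The image of $U$ modulo $K$ is a system. In the image of $\Pi_j$, the images of the roots already give the maximum possible number of nonzero vectors. So each of these vectors $e_H,a_c$ is congruent to a root or to zero, which proves the claim.

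Next write any $w\in K\cap W_\nu$ in terms of the unit vectors spanning $K$, grouped by the branches at $\nu$. By (1), the contribution of each branch lies in its port. By Lemma 4, that contribution is a combination of roots lying in $K$. Hence $K\cap W_\nu$ is spanned by vectors of $U_\nu$.

It follows that, up to loops and parallel elements, the matroid of $[\mathrm{Id}\mid A']$ is a minor of $M(U_\nu)$. By (D3), Lemma 8 applies.

**Step 4: lifting a repair pair.** Let $I'$ be the set of representatives in $I\setminus F$. It is nonempty by Step 1.

It is also stable in $A'$. Indeed, a kept row $H$ avoids $Z$, so $H\setminus C_\nu\subseteq I$. Since $H\not\subseteq I$ and $H$ avoids $N$, it meets a block disjoint from $I$. By (i), it contains that block's representative.

Lemma 8 gives a repair pair $(z,R')$ for $A'$ with $z\in I'$ and $R'\cap I'=\emptyset$. Let $R$ be the union of $Z$, $N$, and the blocks represented in $R'$. If $z\in C_j$ for a child $j$, add $C_j\setminus I$ as well. Then $R\cap I=\emptyset$. Every row $H\ni z$ meets $R$:

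- If $H$ is outer to $\nu$, its trace contains $z\notin F$. That trace is not contained in $I$, so it meets $Z$.
- If $H$ is inner but not relevant, it meets $Z\cup N$ or lies in some $C_j$. In the latter case $z\in C_j$, and $H$ meets $C_j\setminus I$ by stability.
- If $H$ is relevant, the kept row given by (ii) contains $z$, by (i). That row meets $R'$, so $H$ meets a block represented in $R'$.

The pair $(z,R)$ is determined by $\nu$, $Z$, $F$, $(z,R')$, and possibly one set $I\cap C_j$. There are at most eight possibilities for each of $F$ and $I\cap C_j$, since they are unions of traces. So all candidates can be generated in polynomial time. ∎

Lemmas 7 and 9 prove Theorem 1.

## 4. Proof of Theorem 3

Let $(a_f)_{f\in E}$ together with $t\ne0$ be a unimodular family. Discard the zero vectors. A *route to $s$* is a linearly independent set $X\subseteq E$ with $\sum_{f\in X}a_f=s$. By unimodularity, the vertices in Theorem 3 are the incidence vectors of the routes to $t$.

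Apply Proposition 6. Root the tree at a node containing $t$, and give that node the port $\langle t\rangle$. Assign each $f$ to one node containing $a_f$.

A *route at $\nu$* is a route to a root $s$ of $\Pi_\nu$ that uses only elements assigned to the subtree of $\nu$. It is *thin* if its span meets $\Pi_\nu$ in $\langle s\rangle$. Otherwise it is *thick*; then $\Pi_\nu$ is a plane contained in its span.

We construct procedures $\mathrm{All}(\nu,s)$ and $\mathrm{Thin}(\nu,s)$ that list all routes, and all thin routes, to $s$ at $\nu$. Let $D_\nu$ be the set of roots that have a thin route at $\nu$. The sets $D_\nu$ are computed from the leaves upward, by running Thin until its first output or termination.

**Lemma 10.** *Let $s=\alpha+\beta$, where all three are roots of $\Pi_\nu$. If $s$ has a thick route at $\nu$, then $\alpha,\beta\in D_\nu$. If $\alpha,\beta\in D_\nu$, then $s$ has a route at $\nu$.*

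*Proof.* Express $\alpha$ and $\beta$ in terms of a thick route. At each element the two coefficients lie in $\{0,\pm1\}$ and add to 1. So the route is a disjoint union of routes to $\alpha$ and $\beta$. By independence, both are thin.

For the second claim, $s$ is a nonnegative combination of the available vectors. By Carathéodory's theorem it is a positive combination of independent ones. Unimodularity makes the coefficients 1. ∎

### 4.1 Plans

The *local elements* at $\nu$ are the elements assigned to $\nu$, together with a *token* $(j,\alpha)$, of vector $\alpha$, for each child $j$ and each $\alpha\in D_j$. Tokens $(j,\alpha)$ and $(j,\beta)$ form a *bad pair* if $\alpha+\beta\in D_j$.

A *plan* for $s$ is an independent set of local elements with sum $s$ and no bad pair. It is *thin* if its span meets $\Pi_\nu$ in $\langle s\rangle$.

**Lemma 11.** *The plans for $s$, and the thin plans for $s$, can each be enumerated with polynomial delay and polynomial space.*

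*Proof.* If $\dim W_\nu\le5$, test all sets of at most five local elements. Otherwise we adapt the classical backtracking algorithms for paths [14] and cuts [13].

**Graphic case.** By (C), the local elements are arcs, and $s$ is the vector of an arc $(p,q)$. The independent sets with sum $s$ are the simple directed $p$–$q$ paths. If $\Pi_\nu$ is a plane, it is spanned by a triangle $pqw$. A path is then thin exactly when it avoids $w$, so to list thin plans we delete $w$.

A bad pair consists of consecutive arcs $(x,y),(y,z)$ of one child that also supplies $(x,z)$. Consider an initial path with no bad pair, ending at $y$. Delete its earlier vertices, and any arc forming a bad pair with its last arc. The path extends to a plan if and only if $q$ is still reachable from $y$, because a shortest continuation has no bad pair. Backtrack using this test.

**Cographic case.** By (C), the arcs of the graph $G$ from (D3) carry vectors $g(x,y)=-g(y,x)\in U_\nu$. The minimal dependences among its edges are exactly the sums over bonds, oriented from one side to the other. This remains true when we subdivide each edge into a sufficiently long path, of length at least 3, whose forward arcs all carry the same vector.

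A two-dimensional port corresponds to the edges at a vertex of degree 3, its *centre*. By (D3), the ports on different tree edges at $\nu$ have different centres.

Place each local element on an arc carrying its vector, and call that arc *allowed*. Tokens of a child with a two-dimensional port go on the three edges at its centre. Every other local element gets an edge of its own, not incident with an original vertex.

We also choose an arc $(p,q)$ carrying $-s$, on an unused edge specified below. The independent sets with sum $s$ then correspond bijectively to the bonds $(S,T)$ with $p\in S$ and $q\in T$ whose other arcs from $S$ to $T$ are all allowed.

- When listing all plans, or when $\Pi_\nu$ is a line, choose $pq$ away from the original vertices. Let $\Gamma$ be $G$ minus the edge $pq$, and let $T_0=\{q\}$.
- When listing thin plans and $\Pi_\nu$ is a plane, let $q$ be its centre, replacing $g$ by $-g$ at the outset if necessary. The other two neighbours $q_1,q_2$ of $q$ must lie in $T$, since their edges to $q$ have no allowed arc. The bond spans $g(q,q_1)$ exactly when $qq_1$ is a bridge of $G[T]$. So thinness means that $G[T]-q$ is connected. Let $\Gamma=G-q$ and $T_0=\{q_1,q_2\}$.

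In both cases $\Gamma$ is connected. Call a partition $(S,T)$ of its vertices a *good cut* if both sides are connected, $p\in S$, $T_0\subseteq T$, and all arcs from $S$ to $T$ are allowed. We must list the good cuts with no bad pair.

From now on, "centre" means the centre of a child's port. Centres are pairwise nonadjacent and lie outside $T_0\cup\{p\}$. At most two edges at a centre cross a good cut. If two cross, moving the centre to the other side keeps both sides connected. It replaces the two crossing arcs by one arc carrying their sum. Thus *a bad pair can be removed by moving its centre*. The cut stays good, and nothing changes at other centres.

We backtrack over disjoint sets $S^*,T^*$ of decided vertices, starting from $\{p\},T_0$. Choose an undecided neighbour of $S^*$ and branch on its side. If it is a centre and goes into $S^*$, also branch on the sides of its undecided neighbours. This maintains three properties:

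- $S^*$ is connected;
- every centre in $S^*$ has all its neighbours decided;
- every centre in $T^*$ has a neighbour in $S^*$.

When $S^*$ has no undecided neighbour, the only possible solution has $S=S^*$. It remains to test whether a state extends to a solution.

Reject if a centre in $S^*$ has a bad pair, or if an arc from $S^*$ to $T^*$ is not allowed. For each centre in $T^*$, take an arc entering it from $S^*$, and disallow the arcs that form a bad pair with that arc. Since at most two edges at a centre can cross, this excludes exactly the bad pairs there. Bad pairs at undecided centres can be removed by moving those centres. So we only need to test whether some good cut extends the state, using the remaining allowed arcs.

Let $S_1$ be the set of vertices reachable from $S^*$ along arcs that are not allowed. It is connected, and every extension has $S\supseteq S_1$. Hence $T^*$ must lie within one component $T$ of $\Gamma-S_1$. This condition is also sufficient. The complement of $T$ is connected because $\Gamma$ and $S_1$ are. Every arc entering $T$ starts in $S_1$, and so is allowed.

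In both cases the search has polynomial depth and branching, and enters only states that lead to a solution. ∎

### 4.2 From plans to routes

Let $X$ be a route to $s$ at $\nu$. Write $X_0$ for its elements assigned to $\nu$, and $X_j$ for those in the subtree of a child $j$. By Lemma 5, each nonempty $X_j$ is a route at $j$ to some root $s_j$.

Conversely, consider any union $X$ of independent sets $X_0$ and $X_j$, and put $L_j=\langle X_j\rangle\cap\Pi_j$. By (1),
$$X\text{ is independent}\iff\text{the sum }\langle X_0\rangle+\sum_jL_j\text{ is direct}, \tag{3}$$
$$\langle X\rangle\cap W_\nu=\langle X_0\rangle+\sum_jL_j. \tag{4}$$

Define the *plan of a route* $X$ by keeping $X_0$ and replacing each nonempty $X_j$ by tokens. If $s_j\in D_j$, use $(j,s_j)$. Otherwise $X_j$ is thick, and we use the two tokens $(j,\alpha),(j,\beta)$ with $\alpha+\beta=s_j$. They exist by Lemma 10, and they are not a bad pair. In each case the tokens lie in $L_j$. By (3) and (4) the result is a plan, and it is thin if $X$ is thin.

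The procedure All lists all plans, and Thin lists the thin plans. Each plan $Y$ is then expanded as follows.

Let $X_0$ be the set of non-token elements of $Y$. By Lemma 5, the tokens of each child $j$ used in $Y$ sum to a root $s_j$. Initialize $L_j$ to their span. Call the tuple $(L_j)$ *admissible* if the sum in (3) is direct and, in the procedure Thin, meets $\Pi_\nu$ only in $\langle s\rangle$. The initial tuple is admissible.

Process the used children in nested loops. At child $j$:

1. If replacing $L_j$ by $\Pi_j$ keeps the tuple admissible, call $\mathrm{All}(j,s_j)$. Otherwise call $\mathrm{Thin}(j,s_j)$.
2. For each route $X_j$ returned, set $L_j=\langle X_j\rangle\cap\Pi_j$ and continue with the next child. Restore $L_j$ when the loop ends.

After the last child, output $X_0\cup\bigcup_jX_j$.

*Every call returns a route.* If $j$ has one token, then $s_j\in D_j$, so both possible calls return a route. If it has two, then $L_j=\Pi_j$ already, and All is called. Lemma 10 provides a route. All routes of this call are thick, since the pair is not bad.

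*Each required route is output exactly once.* The tuple stays admissible, so by (3) and (4) every output is a required route. Its plan is $Y$.

Conversely, let $X$ be a required route with plan $Y$, and follow its parts through the loops. If $X_j$ is thin, either call lists it. If $X_j$ is thick, the tuple tested at $j$ is componentwise contained in the tuple of $X$. It is therefore admissible, and All is called. Finally, $X$ determines both $Y$ and its parts, so there are no repetitions.

*Complexity.* Let $\tau=\mathrm{poly}$ bound the work at one node between successive outputs, excluding recursive calls. Let $\phi_\nu$ bound the time to the first output, and $\delta_\nu$ the time between outputs, counting termination as an output. Between two outputs, each child is advanced at most once and restarted at most once. Hence
$$\phi_\nu\le\tau+\sum_j\phi_j,\qquad \delta_\nu\le\tau+\sum_j(\delta_j+\phi_j).$$
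For a subtree with $h$ nodes, induction gives $\phi_\nu\le\tau h$ and $\delta_\nu\le\tau h^2$. At most one call is active at each node, so the space is polynomial. Calling All at the root node with $s=t$ proves Theorem 3. ∎

## 5. Proof of Theorem 2

Let $A$ be $m\times n$. If $P$ is empty or $\operatorname{rank}A<n$, there are no vertices. Otherwise split the rows into a nonsingular $n\times n$ matrix $A_1$ and the rest $A_2$. The matrix $M=[-A_2A_1^{-1}\mid\mathrm{Id}]$ is TU, since pivoting preserves total unimodularity. The map $x\mapsto b-Ax$ is an affine bijection from $P$ onto
$$Q=\{y\ge0:My=Mb\}.$$
Write $a_f$ for the columns of $M$.

**Listing neighbours.** Let $y$ be a vertex of $Q$. Its support $B$ is independent. For each $j\in B$, work modulo $\langle B\setminus\{j\}\rangle$ and list the routes to $a_j$ among the elements outside $B$. The quotient family is unimodular, so Theorem 3 applies.

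Each such route $X$ gives a unique $d\in\ker M$ supported in $B\cup X$, with $d=1$ on $X$ and $d_j=-1$. The columns in $B\cup X$ have a one-dimensional kernel. So the face of $Q$ supported in $B\cup X$ is an edge leaving $y$ in direction $d$. It is bounded because $d_j<0$, and the ratio test gives its other end.

Conversely, let $y'$ be a neighbour of $y$, and put $X=\operatorname{supp}(y')\setminus B$. The kernel of the columns in $B\cup X$ is spanned by $y'-y$. Since the edge is bounded, $y'_j<y_j$ for some $j\in B$. For each such $j$, the set $(B\cup X)\setminus\{j\}$ is independent. Modulo $\langle B\setminus\{j\}\rangle$, the vector $a_j$ is a positive combination of $X$. By unimodularity, $X$ is a route.

Thus, with polynomial delay and polynomial space, we can produce a *neighbour list* of $y$ in which each neighbour occurs between 1 and $m$ times. Unbounded edges never occur in this list.

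**Part 1.** The vertices and bounded edges of a pointed polyhedron form a connected graph. As in [12], find one vertex by linear programming and traverse this graph. Store and output each vertex when it first appears.

While fewer than $k$ vertices have appeared, at most $k$ neighbour lists have been started. Each has produced at most $mk$ entries. The time spent is therefore $k^2\,\mathrm{poly}$.

**Part 2.** We use reverse search [2]. Fix a vertex $y^*$. It is the unique minimizer on $Q$ of
$$\psi(y)=\sum_{f\notin\operatorname{supp}y^*}y_f.$$
For a vertex $y\ne y^*$ with support $B$, use a fixed polynomial-time algorithm to find a vertex minimizing $\psi$ on the polytope
$$\Big\{d: Md=0,\ \ d_f\ge0\ (f\notin B),\ \ \sum_{f\notin B}d_f=1\Big\}.$$
This gives an edge of $Q$ at $y$ along which $\psi$ decreases. The edge is bounded because $\psi\ge0$ on $Q$. Call its other end the *parent* of $y$. The parent relation defines a spanning tree rooted at $y^*$.

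Traverse this tree depth first, without a stack. At $y$, run its neighbour list. Descend to $y'$ when its parent is $y$ and the current entry belongs to the least $j$ with $y'_j<y_j$. On returning, recompute $y$ as the parent of $y'$, and rerun its list up to that entry.

This uses polynomial space. While fewer than $k$ distinct vertices have appeared in the lists, counting $y^*$, at most $2k$ runs have been started. Each has produced at most $mk$ entries, so the time spent is $k^2\,\mathrm{poly}$.

Output each vertex at its first appearance. To recognize first appearances, rerun a second copy of the traversal up to the current step. This at most squares the time, and the space stays polynomial.

**Part 3.** The extreme directions of $Q$ are the minimal dependences of the columns of $M$ with positive coefficients. Group them by their least element $e$. If $a_e=0$, the only support in that group is $\{e\}$. Otherwise the supports are the sets $\{e\}\cup X$, where $X$ is a route to $-a_e$ among the later columns. Apply Theorem 3 for each $e$. ∎
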